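\documentclass[10pt, oneside]{article}
\usepackage{amsmath, amssymb, amsthm, tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathsf{A}}

\title{Critical dimension, exact multiplicity and radial stability for perfect fluid stars in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study static, spherically symmetric perfect fluids with equation of state $p=q\rho$, $0<q\le 1$, in asymptotically anti-de Sitter spacetimes of dimension $D=n+1\ge4$. They are the solutions to the Tolman--Oppenheimer--Volkoff problem
\begin{equation}\label{P}\tag{$P$}
\begin{cases}
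m'=r^{n-1}\rho,\qquad
r\rho'=-\dfrac{1+q}{q}\,\rho\,\dfrac{(n-2)mr^{2-n}+qr^2\rho+\la r^2}{1+\la r^2-2mr^{2-n}},\\[2mm]
m(0)=0,\qquad \rho(0)=e^\tau,
\end{cases}
\end{equation}
where $\la>0$. We prove that the mass is increasing in the central density, and that all these stars are linearly stable under radial perturbations, if and only if $D\ge11$ or $(D,q)=(10,1)$. In every other case the mass oscillates infinitely often about the mass of a singular solution. This establishes the critical dimension predicted by Vaganov and Hammersley. For radiation in dimensions $4\le D\le10$ we determine the whole solution curve: all turning points are nondegenerate, each of them adds exactly one growing mode, and the extremal masses are nested. This gives the exact number of stars of every mass.
\end{abstract}

\noindent 2020 Mathematics Subject Classification. Primary: 83C55; Secondary: 34C10, 34C23, 35Q75, 85A15.

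\noindent{\em Keywords:} Tolman--Oppenheimer--Volkoff equation; Anti-de Sitter space; Critical dimension; Non-autonomous system; Singular solution; Turning point principle.

\section{Introduction}

The purpose of this paper is to decide how many solutions to Problem \eqref{P} have a given mass, which of them are stable, and how the answers depend on the dimension.

The main case is thermal radiation, $q=1/n$. A negative cosmological constant confines radiation without any wall, and Hawking and Page \cite{HP} argued that above a certain temperature the radiation has no equilibrium and must collapse. Page and Phillips \cite{PP} integrated \eqref{P} numerically for $D=4$. As the central density grows, they found a maximum of the temperature, then a maximum of the mass, and then damped oscillations of both. The case $D=5$ appears in work on the AdS/CFT correspondence \cite{HLR}.

In 2007, Vaganov \cite{Va} and Hammersley \cite{Ha} independently predicted a change of behavior in high dimensions. According to them, the four-dimensional picture persists for $D\le10$, with all stars beyond the maximal mass unstable. For $D\ge11$, the mass and the temperature should be monotone and every star should be stable. Their evidence consists of numerical integration and of the linearization of the system with $\la=0$ at its self-similar solution, which is a focus for $D\le10$ and a node for $D\ge11$. Chavanis \cite{Ch} found the same threshold for fluids in a box with $\la=0$. This local computation says nothing about intermediate densities, and it neglects $\la$. Indeed, from numerical experiments with $\la>0$ and general $q$, Li and Cai \cite{LC} concluded that for small $q$ the mass still has a maximum when $D=11$, so that stability for all $q$ would require $D\ge12$. We are not aware of a proof or disproof of any of these global statements.

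Rigorous results are available for $D=4$ and $\la=0$. Spirals in the mass--radius diagram at large central density were obtained by Makino \cite{Ma} and by Heinzle, R\"ohr and Uggla \cite{HRU}. Instability at large central redshift and the turning point principle were proved in \cite{HLRe, HL}; see \cite{HX} for liquid stars. The turning point principle computes the number of growing modes from the shape of the solution curve. Our task is to determine this shape for all central densities.

With $a=n-2$, $\gm=(1+q)/q$ and $t=\ln r$, the relativistic version of Milne's variables \cite{Mi}, used in \cite{HRU, Va, Ha}, turns \eqref{P} into the non-autonomous planar system
\begin{equation}\label{S}\tag{$S_\la$}
\begin{cases}
\dot x=x\big(n-x-\gm(a+qx)y-\gm\zeta(t)(1+2y)\big),\\
\dot y=y(1+2y)\big(x-a-2\zeta(t)\big),
\end{cases}
\qquad \zeta(t)=\frac{\la e^{2t}}{1+\la e^{2t}}.
\end{equation}
We trap its orbits in half-planes, and we identify the singular solution with an orbit issuing from the interior equilibrium of the limit system $(S_0)$. Both techniques are used for weighted $k$-Hessian equations in \cite{MSV, OSS}. The type of this equilibrium is given by the sign of
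\begin{equation}\label{disc}
\Delta=(a-8)(a+2b)+9b^2,\qquad b=\frac2\gm\in(0,1].
\end{equation}
For $1\le a\le7$ we have $(8-a)(a+2b)\ge7+2b\ge9b^2$, with equality throughout only if $a=7$ and $b=1$. Hence $\Delta\ge0$ exactly when $D\ge11$ or $(D,q)=(10,1)$. Our results are summarized in the following table.

\begin{center}\small
\begin{tabularx}{\textwidth}{|X|X|X|}
\hline
$\Delta\ge0$ & $\Delta<0$ & radiation, $4\le D\le10$\\
\hline
The mass is increasing and bounded. All stars are stable. &
The mass oscillates infinitely often. The number of growing modes tends to infinity. &
The extrema of the mass are nondegenerate and nested. There are exactly $j$ growing modes after the $j$-th one.\\
\hline
\end{tabularx}
\end{center}

The first column confirms the prediction of \cite{Va, Ha} and excludes the maxima reported in \cite{LC} for $D=11$ and for $(D,q)=(10,1)$. The third column is an analog of the Joseph--Lundgren description of the Gelfand problem \cite{JL}, and it is the most delicate part. When $\la=0$, scaling places all regular solutions on a single planar orbit. When $\la>0$, every central density gives a different orbit, and the direction of a turn is governed, as usual in exact multiplicity problems \cite{KLO}, by an integral which is cubic in a solution to the linearized problem. Here this solution changes sign arbitrarily often. We use scaling to exchange one of the three factors for the derivative of the star with respect to $\la$, and we control that derivative through an invariant set.

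The paper is organized as follows. Section \ref{sec2} contains the definitions and the main theorems. In Section \ref{sec3} we construct the singular solution and prove the dichotomy for all $q$. Section \ref{sec4} treats the turning points of radiation stars. The pulsation equation is derived in the Appendix.

\section{Preliminaries and main results}\label{sec2}

We use units in which $8\pi G=n-1$, and the cosmological constant is $-n(n-1)\la/2$. A dot denotes $d/dt=r\,d/dr$. For a solution to \eqref{P} we set
\begin{gather*}
V=1+\la r^2-2mr^{-a},\qquad g=\frac{amr^{-a}+qr^2\rho+\la r^2}{V},\qquad h=a+2g,\\
E=\frac{(1+q)r^2\rho}{V},\qquad s=\frac{\la r^2}{V}.
\end{gather*}
Then $\dot\rho=-\gm g\rho$. The spacetime metric is $-N^2d\mathsf t^2+V^{-1}dr^2+r^2g_{S^{n-1}}$, where $N$ is a constant multiple of $\rho^{-1/\gm}$. Lemma \ref{global} shows that for each $\tau\in\R$ there is a unique regular solution, defined for all $r\ge0$ and with $V>0$. We call it the \emph{star} $\tau$.

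Throughout the paper we fix $R\in(0,\infty]$, and we allow $R=\infty$ only if $\gm>n$. This condition makes the total mass finite, and it holds for radiation, where $\gm=n+1$. A finite $R$ describes a fluid in a spherical box. Put
\[
L=\ln\big(\rho\,(1+\la r^2)^{\gm/2}\big),\qquad M(\tau)=m(R),\qquad \Theta(\tau)=L(R),\qquad T(\tau)=e^{\Theta(\tau)/\gm}.
\]
Up to constant factors, $M$ is the mass and, for radiation with $R=\infty$, $T$ is the red-shifted temperature.

Radial perturbations with conserved mass and time dependence $e^{i\sqrt\sigma\,\mathsf t}$ solve the eigenvalue problem (see the Appendix)
\begin{equation}\label{puls}
\begin{gathered}
-(\mathsf p\eta')'-\mathsf v\eta=\sigma\,\mathsf w\eta,\qquad \eta(0)=\eta(R)=0,\\
\mathsf p=\frac{N}{r^{n-1}\rho\sqrt V},\qquad \mathsf v=\frac{\gm h\rho}{V}\,\mathsf p,\qquad \mathsf w=\frac{\mathsf p}{qN^2V},
\end{gathered}
\end{equation}
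where $\eta$ is the perturbation of $m$. The spectrum is discrete (Lemma \ref{sturm}). A star is \emph{stable} if all eigenvalues are positive. Its \emph{index} $i(\tau)$ is the number of negative eigenvalues, that is, of growing modes. Thus stability always means linear stability under radial perturbations.

As $\tau\to\infty$, the stars converge to a singular solution (Proposition \ref{sing}), whose values of $M$, $\Theta$, $T$ we denote by $M_*$, $\Theta_*$, $T_*$. Our first two theorems identify the critical dimension.

\begin{theorem}\label{mono}
Let $0<q\le1$ and $D\ge11$, or let $(D,q)=(10,1)$. Then every star is stable, and $M'(\tau)>0$, $T'(\tau)>0$ for all $\tau$. There is exactly one star of each mass in $(0,M_*)$, and there is none of mass $M_*$ or larger.
\end{theorem}

\begin{theorem}\label{osc}
Let $0<q\le1$, $4\le D\le10$ and $(D,q)\ne(10,1)$. Put $\alpha=(a+b)/4$ and $\beta=\sqrt{-\Delta}/4$. There are constants $c_1>0$ and $c_2\in\R$ such that
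\begin{equation}\label{asym}
M(\tau)=M_*+e^{-\alpha\tau}\big(c_1\cos(\beta\tau+c_2)+o(1)\big)\qquad(\tau\to\infty),
\end{equation}
and $i(\tau)\to\infty$ as $\tau\to\infty$. In particular, infinitely many stars have mass $M_*$.
\end{theorem}

For radiation, \eqref{asym} is the law proposed in \cite[(14), (33), (34)]{Ha}. For example, $\alpha=3/8$ and $\beta=\sqrt{47}/8$ when $D=4$. The next theorem describes all radiation stars, not only the very dense ones.

\begin{theorem}[On the spiral of radiation stars]\label{spiral}
Let $q=1/n$ and $4\le D\le10$.
\begin{itemize}
\item[(i)] The critical points of $M$ form a sequence $\tau_1<\tau_2<\cdots\to\infty$, and $(-1)^jM''(\tau_j)>0$.
\item[(ii)] The star $\tau$ is stable if and only if $\tau<\tau_1$. For $\tau_j<\tau\le\tau_{j+1}$ we have $i(\tau)=j$.
\item[(iii)] The values $M_j=M(\tau_j)$ converge to $M_*$, and
\[
0=:M_0<M_2<M_4<\dots<M_*<\dots<M_3<M_1.
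\]
There are exactly $j$ stars of a given mass if this mass equals $M_j$ or lies strictly between $M_{j-1}$ and $M_{j+1}$, $j\ge1$. There is no star of mass larger than $M_1$.
\item[(iv)] Let $R=\infty$. Then the critical points $\hat\tau_j$ of $T$ are nondegenerate, and $\hat\tau_1<\tau_1<\hat\tau_2<\tau_2<\cdots$. Statement (iii) holds for the temperature and the values $T(\hat\tau_j)$. In particular, $T(\hat\tau_1)$ is the maximal temperature.
\end{itemize}
\end{theorem}

Twice we use Nagumo's theorem in the following form. Let a closed convex set with nonempty interior be given by finitely many smooth convex constraints, all strict in the interior. It is forward invariant under a smooth time-dependent vector field if, at each of its points, the derivative of every active constraint has the appropriate weak sign.

\section{Critical dimension and multiplicity results for Problem \eqref{P}}\label{sec3}

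\subsection{Regular solutions and the planar system}

The substitution $m=r^n\int_0^1\xi^{n-1}\rho(\xi r)\,d\xi$ turns \eqref{P} into a fixed point problem for $\rho$ as a function of $r^2$. This is a contraction both on continuous functions on a short interval and on bounded holomorphic functions in a small disc. Hence there is a unique local regular solution, and $\rho$ and $m/r^n$ are analytic in $(r^2,\tau,\la)$, including at $\la=0$. By uniqueness,
\begin{equation}\label{scale}
\rho(r;\tau+2c,e^{2c}\la)=e^{2c}\rho(e^cr;\tau,\la),\qquad c\in\R.
\end{equation}
Differentiating the definitions in Section \ref{sec2}, we find
\begin{equation}\label{basic}
\begin{aligned}
\dot V&=2(g-E)V, &\qquad \dot E&=E\big(2-(\gm+2)g+2E\big),\\
\dot s&=2(1-g+E)s, & \dot g&=(a+b+g)E-gh+ns.
\end{aligned}
\end{equation}
The variables in \eqref{S} are $x=r^n\rho/m$ and $y=mr^{-a}/V$. They satisfy
\[
V=\frac{1+\la r^2}{1+2y},\qquad s=\zeta(1+2y),\qquad g=(a+qx)y+s,\qquad E=(1+q)xy.
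\]
System \eqref{S} follows from $\dot x=x(n-x-\gm g)$ and $\dot y=y(x-a-\dot V/V)$. At the center, $\rho=e^\tau(1-\gm g/2+O(r^4))$, and therefore
\begin{equation}\label{center}
n-x=\frac{n}{n+2}\,\gm g+O(r^4).
\end{equation}

\begin{lemma}\label{global}
For $\la\ge0$, the regular solution is global and satisfies $x+y<n$, $V\ge(1+\la r^2)/(2n+1)$ and $L\le\tau$. For $\la>0$, the curve $\tau\mapsto(M,\Theta)$ is smooth and injective, its derivative never vanishes, and $M,T\to0$ as $\tau\to-\infty$.
\end{lemma}

\begin{proof}
Since $\gm g\ge2y$, \eqref{center} gives $x+y<n$ for small $r$. On the line $x+y=n$,
\[
\dot x+\dot y\le y\big[(2-\gm a)x+2(n-x)(x-a)-a-(1+q)x^2\big]<0.
\]
Indeed, $2(n-x)(x-a)$ is at most $2$, and it is positive only if $x>a\ge1$. Thus $x+y<n$ persists. This bounds $V$ from below and $g$ from above, so the solution is global. Moreover,
\[
\dot m=r^ne^L(1+\la r^2)^{-\gm/2},\qquad \dot L=-\gm\,\frac{(a+2\zeta)mr^{-a}+qr^2\rho}{V}<0.
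\]
Hence $L\le\tau$, which gives the limits as $\tau\to-\infty$.

Let $\la>0$ and $\gm>n$. Then $m$ is bounded and $\dot L=O(r^{-n})$, so $(m,L)$ has a finite limit at infinity. The two right-hand sides and their derivatives in $(m,L)$ are $O(r^{n-\gm}+r^{-n})$, locally uniformly in $(m,L)$. With $r^{-\eps}$ as independent variable, where $0<\eps<\min\{n,\gm-n\}$, the point $r=\infty$ is therefore an ordinary point of the system. Consequently, whether $R$ is finite or not, for $0<r_0<R$ the flow map
\begin{equation}\label{flow}
(m,L)(r_0)\longmapsto(m,L)(R)
\end{equation}
is a diffeomorphism between open sets. The remaining claims follow, because $L(0)=\tau$.
\end{proof}

\subsection{The linearized problem}

Define
\[
\mu=\partial_\tau m,\qquad \psi=\partial_\tau\ln\rho,\qquad \phi=\frac{(1+q)\mu}{r^aV}.
\]
Thus $\mu(R)=M'$, $\psi(R)=\Theta'$ and $\mu'=r^{n-1}\rho\psi$. Near the center, $\psi$ is close to $1$ and $\phi$ is small and positive. Since $\gm\,\partial_\tau g=E\psi+h\phi/q$, the vector $U=(\psi,\phi)^T$ solves
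\begin{equation}\label{lin}
\dot U=\A U,\qquad \A=\begin{pmatrix}-E&-h/q\\ E&2E-h\end{pmatrix}.
\end{equation}
As $(\ln(N/\sqrt V))^{\displaystyle\cdot}=E$, the first row says that $(\mathsf p\mu')'+\mathsf v\mu=0$.

\begin{lemma}\label{sturm}
Problem \eqref{puls} has discrete spectrum. The index $i(\tau)$ is the number of zeros of $\mu$ in $(0,R)$, and $0$ is an eigenvalue if and only if $M'(\tau)=0$.
\end{lemma}

\begin{proof}
The variable $z=\int_0^r\mathsf p^{-1}dr$ ranges over a bounded interval $(0,z_R)$. At the center, $z=O(r^n)$ and $\mathsf v+\mathsf w=O(r^{1-n})$. If $R=\infty$, then $z_R-z=O(r^{n-\gm})$ and $\mathsf v+\mathsf w=O(r^{\gm-n-3})$ at infinity. Hence $z(z_R-z)(\mathsf v+\mathsf w)$ is integrable in $r$. Functions vanishing at both ends satisfy $\eta^2\le z_R^{-1}z(z_R-z)\int\mathsf p\eta'^2dr$. By the Arzel\`a--Ascoli theorem and dominated convergence, the forms $\int\mathsf v\eta^2dr$ and $\int\mathsf w\eta^2dr$ are compact with respect to $\int\mathsf p\eta'^2dr$. So the spectrum is discrete.

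The function $\mu$ is the principal solution at $r=0$ for $\sigma=0$. By Sturm's oscillation theorem (see \cite[Section 14]{We}), the number of its interior zeros equals the number of negative eigenvalues. It is an eigenfunction exactly when $\mu(R)=0$.
\end{proof}

\begin{lemma}\label{barrier}
Suppose that a constant $Y_0\in(0,q/2]$ satisfies
\begin{equation}\label{bar}
E(1+3Y_0)\le hY_0(1-Y_0/q)\quad\text{for all } r>0.
\end{equation}
Then $\psi>0$ and $\mu>0$ on $(0,R]$, and the star is stable. Condition \eqref{bar} holds with $Y_0=q/2$ for all sufficiently negative $\tau$.
\end{lemma}

\begin{proof}
As long as $\psi>0$, the quotient $Y=\phi/\psi$ solves $\dot Y=E(1+3Y)-hY(1-Y/q)$, and so $0<Y\le Y_0$. Then $\dot\psi/\psi=-E-hY/q$ is bounded, and $\psi$ has no zero. If $R=\infty$, then $E$ is integrable in $t$. So is $hY$, because $hY/2\le E(1+3Y_0)-\dot Y$. Hence $\psi(\infty)>0$. Since $\mu'>0$, Lemma \ref{sturm} gives stability. The last claim follows from $h\ge1$ and $E\le2(2n+1)e^\tau/\la$.
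\end{proof}

\subsection{The singular solution and proof of Theorem \ref{osc}}

The limit system $(S_0)$ has the interior equilibrium $P_*=(a,y_*)$, where $y_*=b/(a(1+q))$. There $E=g=b$, and we denote the corresponding matrix in \eqref{lin} by $\A_*$. Since $b/q=2-b$, both $\A_*$ and the Jacobian of $(S_0)$ at $P_*$ have trace $-(a+b)$ and determinant $2a+2b(2-b)$. Their eigenvalues are
\[
\tfrac12\big(-(a+b)\pm\sqrt\Delta\big),
\]
and both have negative real part.

\begin{proposition}\label{sing}
As $\tau\to\infty$, the functions $(m,L)$ converge on $(0,R]$ to those of a solution $(m_*,\rho_*)$ of the equations in \eqref{P} with
\[
\lim_{r\to0}r^2\rho_*(r)=\frac{2aq}{a(1+q)^2+4q}.
\]
In particular, $(M,\Theta)$ has a finite limit $(M_*,\Theta_*)$.
\end{proposition}

\begin{proof}
Write $Z=(x,y)$, and let $Z^0$, $U^0$ correspond to $\tau=0$, $\la=0$. Along $(S_0)$,
\[
\frac{d}{dt}\Big(x-a\ln x+\frac2{y_*}\int_{y_*}^y\frac{\xi-y_*}{\xi(1+2\xi)}\,d\xi\Big)=-(x-a)^2(1+\gm qy).
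\]
The function in parentheses is proper on the open quadrant, so $Z^0(t)\to P_*$ as $t\to\infty$ by LaSalle's principle. By \eqref{scale}, for each fixed $t$,
\begin{equation}\label{inner}
(Z,U)(t-\tau/2;\tau,\la)=(Z,U)(t;0,\la e^{-\tau})\longrightarrow(Z^0,U^0)(t)\qquad(\tau\to\infty).
\end{equation}
Near $P_*$, in a suitable Euclidean norm, solutions to \eqref{S} satisfy $\frac d{dt}|Z-P_*|\le-\eps|Z-P_*|+Ce^{2t}$ for some $\eps\in(0,2)$. Hence there are $t_1$ and $t_0<\ln R$ such that, for all large $\tau$,
\begin{equation}\label{mid}
|Z-P_*|+|\A-\A_*|\le C\big(e^{-\eps(t+\tau/2)}+e^{2t}\big),\qquad t_1-\tau/2\le t\le t_0.
\end{equation}
The integral of the right-hand side is bounded independently of $\tau$. Gronwall's inequality then gives $|U(t)|\le Ce^{-\eps'(t+\tau/2)}$ on this interval, for some $\eps'>0$.

Since $\partial_\tau(m,L)=(\mu,\psi)$, it follows that $(m,L)$ converges locally uniformly for $t\le t_0$. The limit is a solution, and by \eqref{mid} its orbit is $P_*+O(e^{2t})$. As $r^2\rho=xyV$, this gives the stated behavior at $r=0$. The point $P_*$ lies in $\{x+y<n\}$, so the proof of Lemma \ref{global} continues the limit solution up to $R$. Continuity of the flow gives convergence up to $R$.
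\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
Now $\Delta<0$, and $\A_*$ has eigenvalues $-2\alpha\pm2i\beta$. Therefore conjugation by $e^{t\A_*}$ is bounded uniformly in $t\in\R$.

\emph{Step 1: the inner region.} For $\la=0$, the difference $\A-\A_*$ decays exponentially as $t\to\infty$. Thus $e^{-t\A_*}U^0(t)$ solves a linear system with integrable coefficients, and it tends to a vector $W_0\ne0$. The function $W(t)=e^{-(t+\tau/2)\A_*}U(t)$ solves a linear system whose coefficients obey the bound \eqref{mid}. For fixed $t'\ge t_1$, its variation on $[t'-\tau/2,-\tau/4]$ is at most $C(e^{-\eps t'}+e^{-\tau/2})$. We apply \eqref{inner} at $t'$ and then let $t'\to\infty$, obtaining
\begin{equation}\label{W}
U(t)=e^{(t+\tau/2)\A_*}\big(W_0+o(1)\big)\quad\text{uniformly for } -3\tau/8\le t\le-\tau/4.
\end{equation}
Hence the number of zeros of $\phi$ in this interval tends to infinity. By Lemma \ref{sturm}, $i(\tau)\to\infty$.

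\emph{Step 2: the outer region.} The function $e^{-t\A_*}U$ solves the linear system with matrix $e^{-t\A_*}(\A-\A_*)e^{t\A_*}$. On $[-\tau/4,t_0]$ this matrix is $O(e^{\eps t})$ by \eqref{mid}, and it converges pointwise by Proposition \ref{sing}. Extended by zero, it converges in $L^1(-\infty,t_0)$. Therefore the propagator from $-\tau/4$ to $t_0$ converges to an invertible matrix. So does the differential of \eqref{flow} with $r_0=e^{t_0}$. Together with \eqref{W}, this yields an invertible matrix $\Pi$ such that
\[
(M',\Theta')^T=(\Pi+o(1))\,e^{\tau\A_*/2}\,(W_0+o(1)).
\]
Since $\A_*$ has no real eigenvector, $M'(\tau)=e^{-\alpha\tau}(c\cos(\beta\tau+c')+o(1))$ with $c\ne0$. Integration from $\tau$ to $\infty$ gives \eqref{asym}.
\end{proof}

\subsection{Proof of Theorem \ref{mono}}

\begin{proof}
Here $\Delta\ge0$ and $a\ge7$. Put $X=b-E$, $H=b-g$ and
\[
k=\frac{a+5b}{4(1+b)},\qquad\text{so that}\qquad 1<k\le\frac{a+2b}{2b}.
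\]
We regard $s\ge0$ as a given function of $t$. By \eqref{basic},
\[
\dot X=-(b-X)\big((\gm+2)H-2X\big),\qquad
\dot H=(a+2b)X-(a+3b)H+H(2H-X)-ns.
\]
We claim that the wedge $\{X\ge0,\ H\le kX\}$ is forward invariant. If $X=0$ and $H\le0$, then $\dot X\ge0$. If $H=kX$ and $X\ge0$, then
\begin{align*}
\dot H-k\dot X&\le X\big[2(1+b)k^2-(a+5b)k+a+2b-kX(\gm k-1)\big]\\
&=-X\Big[\frac{\Delta}{8(1+b)}+kX(\gm k-1)\Big]\le0.
\end{align*}
This proves the claim. As $r\to0$, $(X,H)$ tends to the interior point $(b,b)$, so every star stays in the wedge. Consequently
\[
h=a+2b-2H\ge(a+2b)(1-X/b)=(a+2b)E/b.
\]
Take $Y_0=q(a-b)/(2(a+2b))\in(0,q/2)$. Then
\[
b(1+3Y_0)-(a+2b)Y_0(1-Y_0/q)=-\frac{q\Delta}{4(a+2b)}\le0.
\]
The last two displays imply \eqref{bar}. By Lemma \ref{barrier}, every star is stable and $M',\Theta'>0$. The range of $M$ is $(0,M_*)$ by Lemma \ref{global} and Proposition \ref{sing}.
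\end{proof}

\section{Turning points of radiation stars}\label{sec4}

In this section $q=1/n$, $\gm=n+1$ and $3\le n\le9$. We write $f=1-g$. The main step towards Theorem \ref{spiral} is to show that the curve $(M,\Theta)$ always turns in the same direction.

\begin{proposition}\label{turn}
Suppose that $M'(\tau)=0$, or that $R=\infty$ and $\Theta'(\tau)=0$. Then $\Theta'M''-M'\Theta''>0$ at $\tau$.
\end{proposition}

\subsection{A priori bounds}

\begin{lemma}\label{bounds}
Along every star, $s$, $f$ and $E$ belong to $(0,1)$, and
\begin{equation}\label{Edot}
-\gm E<\dot E\le E+f.
\end{equation}
Furthermore,
\[
\begin{array}{llll}
n=3: & E\le\frac9{11}, & (n+3)E\le16f, & \frac65E+f\le\frac32;\\[1.5mm]
n=4: & E\le\frac35, & (n+3)E\le\frac{21}2f; &\\[1.5mm]
n\ge5:\quad & E\le\frac{2(n+1)}{n^2},\quad & (n+3)E\le\frac{96}{13}f.\quad &
\end{array}
\]
\end{lemma}

\begin{proof}
Let $u=mr^{-a}$, $y_0=u/(1-2u)$, $g_0=(a+qx)y_0$ and $E_0=(1+q)xy_0$. While $u<1/2$, we have $0<s<1$ and
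\begin{equation}\label{zero}
E=(1-s)E_0,\qquad f=(1-s)(1-g_0),\qquad \dot y_0=y_0(1+2y_0)(x-a).
\end{equation}
Put $c=na+\frac23$ and $\mathcal R=\{x>0,\ 0<cy_0\le\min(2,n-x)\}$.

\emph{Step 1: bounds in $\mathcal R$.} For $n=3$ we have $c=\frac{11}3$. Maximizing quadratic polynomials in $x$, we obtain
\[
E_0\le\tfrac9{11},\qquad g_0+\tfrac38E_0=(1+\tfrac56x)y_0\le1,\qquad
\tfrac65E_0-g_0=(\tfrac{19}{15}x-1)y_0\le\tfrac3{11}\cdot\tfrac{147}{95}<\tfrac12.
\]
For $n\ge4$, both $x(n-x)$ and $(a+qx)(n-x)$ decrease on $[a,n]$. Hence $E_0,g_0\le\bar E:=2a(1+q)/c$, and $E_0\le\bar E(1-g_0)/(1-\bar E)$. If $n=4$, then $\bar E=\frac{15}{26}<\frac35$. If $n\ge5$, then $\bar E\le2(n+1)/n^2$ and
\[
\frac{(n+3)\bar E}{1-\bar E}\le\frac{2(n+1)(n+3)}{n^2-2n-2}\le\frac{96}{13}.
\]
In all cases $g_0<1$. By \eqref{zero}, as long as $(x,y_0)\in\mathcal R$ we have $g_0\le g<1$ and all the inequalities in the list.

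\emph{Step 2: the star stays in $\mathcal R$.} By \eqref{center},
\[
\lim_{r\to0}\frac{n-x}{y_0}\ge\frac{n(n^2-1)}{n+2}=na+\frac{3n}{n+2}>c,
\]
so the star starts in the interior of $\mathcal R$. Consider a first time at which $cy_0=\min(2,n-x)$. If $x<a$, then $cy_0=2$ and $\dot y_0<0$, which is impossible. Otherwise $cy_0=n-x$ and $x=a+\xi$ with $0\le\xi<2$. Using $g\ge g_0$, we get
\begin{align*}
-\frac{\dot x+c\dot y_0}{y_0}&\ge\gm x(a+qx)-c(2x-a)-2(n-x)(x-a)\\
&=(a^2-a)(2-\xi)+\frac43a-\frac{16}3\xi+3\xi^2+\frac{(a+\xi)^2}{a+2}\\
&\ge\frac13\big(5-14\xi+10\xi^2\big)>0,
\end{align*}
since the middle line is increasing in $a\ge1$. This is impossible as well.

\emph{Step 3.} The lower bound in \eqref{Edot} follows from \eqref{basic} and $g<1$. Since $x<n$, we have $g/E\ge(a+qx)/((1+q)x)\ge(n-1)/(n+1)$, and so $\gm g\ge2E$. Therefore $\dot E\le2Ef\le E+f$.
\end{proof}

\subsection{Dependence on the cosmological constant}

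We differentiate the star with respect to $\la$ at fixed $r$ and $\tau$. Define $\nu$, $\delta$, $\om$ and $\Omega$ by
\[
\la\partial_\la\ln\rho=-\gm s\nu,\qquad \partial_\la m=-r^n\delta,\qquad
\om=\tfrac12+\delta-\nu,\qquad \Omega=\gm\nu+1+2\delta=(n+3)\nu+2\om.
\]
Then $\la\partial_\la\ln V=s(1+2\delta)$, and $(s\nu)^{\displaystyle\cdot}=\la\partial_\la g=s(f-h\delta-E\nu)$. Since $\dot s=2(E+f)s$, this gives $\dot\nu=f(1-2\nu)-3E\nu-h\delta$. Differentiating $\dot m=r^n\rho$ and using $n-h=2f$, we arrive at
\begin{equation}\label{var}
\dot\delta=n(E\nu-\delta),\qquad \dot\om=(n+3)E\nu-2f\om.
\end{equation}
It follows that
\begin{equation}\label{Om}
\la\partial_\la E=-sE\Omega,\qquad (s\om)^{\displaystyle\cdot}=sE\Omega.
\end{equation}

\begin{lemma}\label{inv}
Along every star, $\Omega\ge\frac59$ and $0\le\om\le\bar\om:=\frac12+\frac4{9\gm}$.
\end{lemma}

\begin{proof}
Let $\kappa=n/(n+3)$ and $\Phi(\om)=\kappa\om-\om^2/5$. The function $\Phi$ is concave and increasing on $[0,1]$. We regard \eqref{var}, with $\nu=\frac12+\delta-\om$, as a system for $(\om,\delta)$ with given coefficients $E$ and $f$. We show that the solution stays in the convex set
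\[
\mathcal K=\big\{0\le\om\le\bar\om,\quad \delta\le\Phi(\om),\quad \delta\le\tfrac3{16},\quad \Omega\ge\tfrac59\big\}.
\]
At the center $\nu=\frac12$ and $\delta=\om=0$. By \eqref{var}, $\delta=\frac{n}{2(n+2)}E+O(r^4)$ and $\om=\frac{n+3}8E+O(r^4)$. Thus $\delta/\om\to4\kappa/(n+2)<\kappa$, and the solution lies in $\mathcal K$ for small $r$. We now check the five sides, using Lemma \ref{bounds}.

\emph{Side $\om=0$.} Here $\dot\om=E\Omega>0$.

\emph{Side $\delta=\Phi(\om)$.} Here $\nu\le\frac12-(1-\kappa)\om$, and
\[
\dot\delta-\Phi'(\om)\dot\om=\om\Big[\tfrac25(n+3)E\nu+2f\big(\kappa-\tfrac25\om\big)-n\kappa+\tfrac n5\om\Big].
\]
For $n=3$, the bracket is at most $(\frac65E+f)(1-\frac45\om)-\frac32+\frac35\om\le0$. For $n\ge4$ we have $(n+3)E<5$ and $\kappa\ge\frac47$, so it is at most $1-\frac47(n-2)+\frac15(n-4)<0$.

\emph{Side $\delta=\frac3{16}$.} We need $E\nu\le\frac3{16}$, where $\nu=\frac{11}{16}-\om$ and $\Phi(\om)\ge\frac3{16}$.
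\begin{itemize}
\item If $n=3$, then $\Phi(\frac{11}{24})=\frac{539}{2880}<\frac3{16}$. So $\nu\le\frac{11}{48}$ and $E\nu\le\frac9{11}\cdot\frac{11}{48}=\frac3{16}$.
\item If $n=4$, then $\Phi(\frac38)=\frac{417}{2240}<\frac3{16}$. So $\nu\le\frac5{16}$ and $E\nu\le\frac35\cdot\frac5{16}=\frac3{16}$.
\item If $n\ge5$, then $\kappa\om\ge\frac3{16}$ gives $\nu\le\frac{8n-9}{16n}$. So $E\nu\le\frac{(n+1)(8n-9)}{8n^3}$. This equals $\frac{93}{500}<\frac3{16}$ for $n=5$, and it is less than $\frac1n<\frac3{16}$ for $n\ge6$.
\end{itemize}

\emph{Side $\om=\bar\om$.} Here $\nu\le\frac3{16}-\frac4{9\gm}$, and we need $(n+3)E\nu\le(1+\frac8{9\gm})f$. For $n=3$, $n=4$ and $5\le n\le9$, respectively, this follows from
\[
16\big(\tfrac3{16}-\tfrac19\big)=\tfrac{11}9,\qquad
\tfrac{21}2\big(\tfrac3{16}-\tfrac4{45}\big)=\tfrac{497}{480}<\tfrac{53}{45},\qquad
\tfrac{96}{13}\big(\tfrac3{16}-\tfrac2{45}\big)=\tfrac{206}{195}<\tfrac{49}{45}.
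\]

\emph{Side $\Omega=\frac59$.} We have the identity $\Omega-\frac59=(n+3)\delta+\gm(\bar\om-\om)$. On this side it gives
\[
\dot\Omega=E\big(2\om-\tfrac59\big)+n\gm(\bar\om-\om)+2\gm f\om.
\]
If $\om\ge\frac5{18}$, all three terms are nonnegative. Otherwise the second term exceeds $1$ and the first exceeds $-1$. Hence $\dot\Omega\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{turn}}

Let $K=r^aN\sqrt V$, so that $\dot K=(h-E)K=-(\operatorname{tr}\A)K$. Define
\[
B=K\phi(n\phi-\psi),\qquad Q=\frac{K}{n+3}(\psi+5\phi)\big((n+1)\psi+2n\phi\big).
\]
Let $\partial$ be one of the derivations $\partial_t$, $\partial_\tau$, $\la\partial_\la$, and put
\[
J=K(\psi\,\partial\phi-\phi\,\partial\psi)+\frac2{n+3}\,(\partial\ln E)\,B.
\]
We denote the three resulting functions by $J_t$, $J_\tau$, $J_\la$. They all vanish at the center.

\begin{lemma}\label{wr}
For each of the three derivations, $\dot J=(\partial E)\,Q$. Moreover, $J_\tau=\frac12J_t-J_\la$ and
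\begin{equation}\label{Jt}
(n+3)J_t=(n+2)(n-1)B+KE\big[(n+3)\psi^2+(3n+5)\phi\psi+4n\phi^2\big].
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{lin} we obtain
\begin{gather*}
\frac d{dt}\big[K(\psi\,\partial\phi-\phi\,\partial\psi)\big]=K\det\big(U,(\partial\A)U\big)=(\partial E)K(\psi^2+3\phi\psi)+2(\partial g)B,\\
\dot B=KE(3n\phi^2+2n\phi\psi-\psi^2).
\end{gather*}
By \eqref{basic}, $(\partial\ln E)^{\displaystyle\cdot}=2\,\partial E-(n+3)\,\partial g$. The terms containing $\partial g$ therefore cancel in $\dot J$, and
\[
(n+3)\dot J=(\partial E)K\big[(n+1)\psi^2+(7n+5)\phi\psi+10n\phi^2\big]=(n+3)(\partial E)Q.
\]
By \eqref{scale}, $\partial_t=2\partial_\tau+2\la\partial_\la$ on the functions $E$, $\psi$ and $\phi$, which gives the second claim. Finally, $K(\psi\dot\phi-\phi\dot\psi)=KE(\psi^2+3\phi\psi)+hB$, and \eqref{Jt} follows from the formula for $\dot E$.
\end{proof}

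The form $Q$ is positive when $\phi\psi\ge0$, but it is not definite. The next lemma compensates for its negative part.

\begin{lemma}\label{comp}
Let $C_0=\frac4{5\gm}$. If $\phi\psi<0$, then $Q+C_0J_t\ge0$.
\end{lemma}

\begin{proof}
The bracket in \eqref{Jt} is positive, since its discriminant is $25-18n-7n^2<0$. With $\xi=-\phi/\psi>0$ and $c_n=C_0(n+2)(n-1)$, we thus have
\[
\frac{(n+3)(Q+C_0J_t)}{K\psi^2}\ge(1-5\xi)(n+1-2n\xi)+c_n\xi(n\xi+1).
\]
For $n=3$ we have $c_n=2$, and the right-hand side equals $4(3\xi-1)^2$. For $n\ge4$ we have $c_n>\frac94$, and the right-hand side is at least $\frac{49}4n\xi^2-(7n+\frac{11}4)\xi+n+1$. This polynomial has discriminant $\frac{121}{16}-\frac{21}2n<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{turn}]
\emph{Step 1: a multiplier.} Let $\chi(t)$ be the indicator function of the set $\{\phi\psi<0\}$. It vanishes for small $r$. Let $\theta$ be the locally absolutely continuous solution to the linear equation
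\[
\dot\theta=C_0\chi F,\qquad F:=sE\Omega+\theta\dot E,
\]
which vanishes for small $r$. Since $sE\Omega>0$, we have $\theta\ge0$. We claim that, for all $t$,
\begin{equation}\label{theta}
\theta<\theta_0s\quad\text{and}\quad F>0,\qquad\text{where } \theta_0=\frac5{9\gm}.
\end{equation}
Suppose that $\theta\le\theta_0s$ on $(-\infty,t']$. On this interval $F>0$, because $\Omega\ge\frac59$ and $\dot E>-\gm E$. By \eqref{Om}, \eqref{Edot} and $\dot s=2(E+f)s$,
\[
\dot\theta\le C_0F\le C_0\frac d{dt}\Big[s\Big(\om+\frac{\theta_0}2\Big)\Big].
\]
Now $\bar\om+\theta_0/2=\frac12+\frac{13}{18\gm}\le\frac{49}{72}$. Integration gives $\theta\le\frac{49}{90\gm}s<\theta_0s$ at $t'$. Hence $\theta$ never reaches $\theta_0s$, and \eqref{theta} follows.

\emph{Step 2: a monotone quantity.} Let $I=\theta J_t-J_\la$. By Lemmas \ref{wr} and \ref{comp} and by \eqref{Om},
\[
\dot I=\dot\theta J_t+(\theta\dot E+sE\Omega)Q=F\,(Q+C_0\chi J_t)\ge0,
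\]
with strict inequality for small $r$. Since $I$ vanishes at the center, it is positive and nondecreasing. Moreover,
\begin{equation}\label{key}
J_\tau=\big(\tfrac12-\theta\big)J_t+I,\qquad 0\le\theta<\tfrac12.
\end{equation}

\emph{Step 3: the case $R<\infty$.} If $M'=0$, then $\phi(R)=0$. At $r=R$ we then have $J_t=KE\psi^2>0$ and $J_\tau=(1+q)NV^{-1/2}\,\Theta'M''$. By \eqref{key}, $\Theta'M''>0$.

\emph{Step 4: the case $R=\infty$.} As $r\to\infty$, the factor $(1+q)NV^{-1/2}$ tends to some $c_\infty>0$. Also, $\phi$, $KE$ and $\partial_\tau\ln V$ tend to $0$, and $\partial_\tau\ln E$ stays bounded. By hypothesis, $B\to-c_\infty M'\Theta'=0$. Hence $J_t\to0$ by \eqref{Jt}. Since
\[
K(\psi\,\partial_\tau\phi-\phi\,\partial_\tau\psi)=(1+q)NV^{-1/2}\big(\psi\,\partial_\tau\mu-\mu\,\partial_\tau\psi-\mu\psi\,\partial_\tau\ln V\big),
\]
we get $J_\tau\to c_\infty(\Theta'M''-M'\Theta'')$. By \eqref{key}, this limit equals $\lim_{t\to\infty}I>0$.
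\end{proof}

\subsection{Proof of Theorem \ref{spiral}}

We need an elementary fact about plane curves.

\begin{lemma}\label{nest}
Let $(u,v):\R\to(0,\infty)\times\R$ be an injective $C^1$ curve with $u(-\infty)=0$. Suppose that the zeros of $u'$ are $\tau_1<\tau_2<\cdots$, that $u'$ changes sign at each of them, and that $(-1)^jv'(\tau_j)>0$. Put $u_0=0$ and $u_j=u(\tau_j)$. Then $u_{j+1}$ lies strictly between $u_{j-1}$ and $u_j$ for every $j\ge1$.
\end{lemma}

\begin{proof}
Let $\tau_0=-\infty$. The arc from $\tau_{j-1}$ to $\tau_j$ is the graph of a function $\Gamma_j$ over the interval $I_j$ with endpoints $u_{j-1}$ and $u_j$. By the sign of $v'(\tau_j)$,
\begin{equation}\label{order}
(-1)^j(\Gamma_{j+1}-\Gamma_j)>0
\end{equation}
at points close to $u_j$. By injectivity, \eqref{order} holds on all of $(I_j\cap I_{j+1})\setminus\{u_j\}$.

The claim holds for $j=1$, since $0<u_2<u_1$. Suppose that it holds for $j$ and fails for $j+1$. Then $I_{j+1}\subset I_j\cap I_{j+2}$. The difference $\Gamma_{j+2}-\Gamma_j$ equals $\Gamma_{j+1}-\Gamma_j$ at $u_{j+1}$, and it equals $\Gamma_{j+2}-\Gamma_{j+1}$ at $u_j$. By \eqref{order}, these two values have opposite signs. So the arcs $j$ and $j+2$ meet, which contradicts injectivity.
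\end{proof}

\begin{proof}[Proof of Theorem \ref{spiral}]
Let $\vartheta(r,\tau)$ be the continuous argument of $\psi+i\mu\ne0$ on $[0,R]\times\R$ with $\vartheta(0,\tau)=0$, and put $\vartheta_R(\tau)=\vartheta(R,\tau)$. Because $\mu'=r^{n-1}\rho\psi$, the product $\mu\psi$ is negative just before any zero of $\mu$ in $(0,R]$, and it is positive just after any zero in $[0,R)$. Hence $\vartheta(\cdot,\tau)$ reaches multiples of $\pi$ only from below. By Lemma \ref{sturm},
\begin{equation}\label{count}
\vartheta_R>0,\qquad i(\tau)=\#\{j\ge1:\ j\pi<\vartheta_R(\tau)\}.
\end{equation}
By Lemma \ref{barrier}, $\vartheta_R<\pi/2$ for very negative $\tau$. By Theorem \ref{osc}, $\vartheta_R\to\infty$ as $\tau\to\infty$. Finally, by Proposition \ref{turn},
\[
\vartheta_R'=\frac{\Theta'M''-M'\Theta''}{\Theta'^2+M'^2}>0\qquad\text{whenever }\vartheta_R\in\pi\mathbb Z.
\]
Thus $\vartheta_R$ takes each value $j\pi$, $j\ge1$, at exactly one point $\tau_j$. These points increase to infinity, and they are all the critical points of $M$. At $\tau_j$ we have $(-1)^j\Theta'>0$ and $\Theta'M''>0$. This proves (i), and (ii) follows from \eqref{count} and Lemma \ref{sturm}.

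By Lemma \ref{global}, we may apply Lemma \ref{nest} to $(M,\Theta)$. Since $M_j\to M_*$ by Proposition \ref{sing}, we obtain the ordering in (iii). The number of stars of each mass follows, because $M$ is strictly monotone between consecutive critical points.

If $R=\infty$, Proposition \ref{turn} also gives $\vartheta_R'>0$ at odd multiples of $\pi/2$. So $\vartheta_R$ takes the value $(j-\frac12)\pi$ at exactly one point $\hat\tau_j$, which lies between $\tau_{j-1}$ and $\tau_j$, where $\tau_0=-\infty$. These are all the critical points of $T$. At $\hat\tau_j$ we have $(-1)^jM'<0$ and $M'\Theta''<0$, so they are nondegenerate. Lemma \ref{nest}, applied to $(T,-M)$, completes the proof of (iv).
\end{proof}

\subsection*{Appendix}
\subsubsection*{Derivation of the pulsation equation}

We follow Chandrasekhar's computation \cite{Cha}, with the perturbation of the mass as the unknown, as in \cite{SWZ}. Let $m$, $\rho$ and $N$ depend on $(\mathsf t,r)$. Denote by $\xi$ the radial displacement of the fluid, and by $\eta$, $\psi_1$, $g_1$ the first-order perturbations of $m$, $\ln\rho$, $r\partial_r\ln N$ at fixed $r$.

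The $\mathsf{tt}$ and $rr$ Einstein equations contain the velocity only quadratically. To first order they therefore keep their static form, which gives
\[
\eta'=r^{n-1}\rho\,\psi_1,\qquad \gm g_1=E\psi_1+\frac{\gm h\,\eta}{r^aV}.
\]
The $\mathsf tr$ equation gives $\eta=-(1+q)r^{n-1}\rho\,\xi$, and the linearized Euler equation reads
\[
\frac{\partial_{\mathsf t}^2\xi}{N^2V}=-\frac{\psi_1'}{\gm}-\frac{g_1}{r}.
\]
We multiply it by $-\gm N/\sqrt V$ and use $r\,(\ln(N/\sqrt V))'=E$. The result is
\[
\mathsf w\,\partial_{\mathsf t}^2\eta=(\mathsf p\eta')'+\mathsf v\eta.
\]
Regularity at the center means $\eta(0)=0$, and conservation of the mass means $\eta(R)=0$. Separation of the time variable gives \eqref{puls}.

\end{document}
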